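# EXACT POINTWISE EFFICIENCY IN THE VARYING-COEFFICIENT COX MODEL

Claude

*Autonomous unpublished manuscript*

This paper determines the exact asymptotic minimax risk for estimating the coefficient functions of a varying-coefficient Cox model at a point. For every Hölder smoothness and every continuous, symmetric, monotone loss of polynomial growth, the risk equals that of a Gaussian white noise problem whose information matrix is the one for a known baseline hazard. A single estimator attains it without knowledge of the baseline, the censoring or the covariate distribution. The basic tool is a local likelihood estimator with an estimated baseline, which is shown to be asymptotically normal with the smallest possible variance. The results cover the entire follow-up period. They hold at almost every exposure level with nondegenerate information, provided that the coefficients are smooth near that level and the covariates have a finite second moment.

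**1. Introduction.** The varying-coefficient Cox model lets the effect of a covariate process $Z(t)$ on a lifetime change with an exposure $W$. It specifies the cumulative hazard through

$$d\Lambda(t)=\exp\{g(W)+\beta(W)^TZ(t)\}\,d\Lambda_0(t),\tag{1.1}$$

where $g$, $\beta$ and the baseline $\Lambda_0$ are unknown. We ask how accurately $\theta=(g,\beta^T)^T$ can be estimated at a given level $w_0$.

Fan, Lin and Zhou [10] localized the partial likelihood around $w_0$, building on Fan, Gijbels and King [9]. Their Theorem 2 gives the asymptotic normality of estimators of $\beta(w_0)$, $\beta'(w_0)$ and $g'(w_0)$. Multivariate failure times are treated in [2], and contrasts of $g$ in [5]. Since each local fit eliminates $\Lambda_0$ separately, it does not use the fact that the baseline is common to all exposure levels.

The global partial likelihood of Chen, Guo, Sun and Wang [3] does use this fact, as does the earlier algorithm of Gentleman and Crowley [11]. Chen, Lin and Zhou [4] developed the global method for model (1.1), and theirs is the closest earlier work. They proved consistency and asymptotic normality, and showed that linear functionals of the estimated curves are semiparametrically efficient. See [15] for a single-index extension and [12] for recent limit theory for neural network estimators. The idea of reducing the variance by pooling over $W$ belongs to [3, 4].

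Two questions remain. The global equations at $w_0$ involve the whole unknown curve, and so call for regularity over the whole range of $W$. Can full efficiency be reached under purely local assumptions? Moreover, efficiency for integrated functionals does not identify the smallest risk at a point. What is that risk, and does ignorance of $\Lambda_0$ increase it?

We answer both questions. First, we construct an estimator that has the same first-order expansion as the local likelihood estimator with known $\Lambda_0$. Its bias for $\beta(w_0)$ is that of [10], while its variance is never larger and can be smaller by an arbitrarily large factor. No finite time horizon is needed, and no continuity of the design density, of the censoring distribution or of the covariate paths is assumed. Second, we find the exact minimax risk over all estimators and attain it. For twice differentiable coefficients and squared error, the resulting constant is strictly below that of every local linear estimator, even one with the efficient variance.

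The use of a rescaled white noise model for pointwise problems goes back to Low [16] and Donoho and Liu [7]. Nearly sharp bounds on the constant in ordinary regression are given by Young [19]. Other borrowed devices are credited where they appear.

Section 2 constructs the estimator and gives its limit distribution. Section 3 contains the optimality results. Conditions and proofs are in Appendix A, and the white noise problem is treated in Appendix B.

**2. Local likelihood with an estimated baseline.** Each of $n$ independent subjects has a real exposure $W$ with density $f$, a left-continuous covariate process $Z(t)\in\mathbb R^p$ and a censoring time $C\le\infty$. Their joint law is denoted by $Q$, and $Z_*=\sup_{0<t\le C}|Z(t)|$ is finite. Given $(W,Z,C)$, the failure time $T\le\infty$ follows (1.1), with $\Lambda_0$ finite and continuous. We observe $W$, $X=T\wedge C$, $\Delta=I(T\le C,\,T<\infty)$ and the path of $Z$ up to time $X$. A study that ends at time $\tau$ is the case $C\le\tau$. To separate $g$ from $\Lambda_0$, we impose $\Lambda_0(t_0)=1$ at a chosen time $t_0$.

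Let $N(t)=\Delta I(X\le t)$, $Y(t)=I(X\ge t)$, $V(t)=(1,Z(t)^T)^T$ and $\eta(t)=\theta(W)^TV(t)$. Then $\mathcal M(t)=N(t)-\int_0^tYe^{\eta}\,d\Lambda_0$ is a martingale. Under a reference function $\theta_0$, define

$$a(t,w)=f(w)E\{Y(t)e^{\eta(t)}V(t)V(t)^T\mid W=w\},\qquad a(t)=a(t,w_0)=\begin{pmatrix}a_0(t)&a_1(t)^T\\a_1(t)&a_2(t)\end{pmatrix},$$

and, with $0/0=0$,

$$A=\int_0^\infty a\,d\Lambda_0=\begin{pmatrix}A_0&A_1^T\\A_1&A_2\end{pmatrix},\qquad \Gamma^{-1}=\int_0^\infty\Big(a_2-\frac{a_1a_1^T}{a_0}\Big)d\Lambda_0 .$$

Here $A$ is the information matrix when $\Lambda_0$ is known, and $\Gamma$ is the matrix in Theorem 2 of [10].

Fix a smoothness $s>0$ and write $s=l+\alpha$, with $l$ an integer and $0<\alpha\le1$. The bandwidth $h$ is only required to satisfy

$$m=nh\to\infty,\qquad nh^{2s+1}=O(1).\tag{2.1}$$

Before estimation, each subject is artificially censored at $\inf\{t:|Z(t)|>M\}$, where $M=(\log\log m)^{1/2}$. This preserves model (1.1). Two auxiliary samples of size $n_1=\lfloor n/\log n\rfloor$ are then set aside, and the other $n_2$ subjects form the main sample.

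2.1. *Estimation of the baseline.* Within a very narrow stratum of $W$, an ordinary Cox model holds almost exactly. Averaging over many such strata reduces the variance and leaves the bias small. Put

$$r=s\wedge1,\quad d=n^{-1/(1+r)},\quad \epsilon=1/\log n,\quad J=\lfloor\epsilon/d\rfloor,\quad n_0=\lfloor\epsilon^2nd\rfloor .$$

Divide the first auxiliary sample according to the strata $\mathcal I_j=(w_0+(j-1)d,\,w_0+jd]$, $j\le J$. If a stratum has at least $5n_0$ subjects, use the first $5n_0$ to form $n_0$ screening pairs, $n_0$ fitting pairs and a baseline group of size $n_0$.

For a pair in which one member fails at a time $t$ when the other is still at risk, let $D$ be $Z(t)$ of the failing member minus $Z(t)$ of the other. For all other pairs let $D=0$.

*Step 1.* A stratum passes if it has at least $5n_0$ subjects and the average of $DD^T$ over its screening pairs has smallest eigenvalue at least $\epsilon$. In that case let $\tau_j$ be the last time at which at least a fraction $\epsilon$ of its screening subjects are at risk. Otherwise let $\tau_j=0$. Let $\hat\tau$ be the $\lceil J/2\rceil$th largest $\tau_j$, and let $\mathcal J=\{j:\tau_j\ge\hat\tau\}$.

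*Step 2.* For $j\in\mathcal J$, let $\hat\beta_j$ maximize $-\sum\log(1+e^{-\beta^TD})$ over the fitting pairs. This is the matched-pair likelihood of Holt and Prentice [13].

*Step 3.* In the $j$th baseline group, let $\bar N_j=\sum N_i$ and $S_j(t,\beta)=\sum Y_i(t)e^{\beta^TZ_i(t)}$. Average the Breslow [1] estimators and normalize:

$$\tilde\Lambda(t)=\frac1{|\mathcal J|}\sum_{j\in\mathcal J}\int_0^{t\wedge\hat\tau}\frac{d\bar N_j(u)}{S_j(u,\hat\beta_j)},\qquad \hat\Lambda=\tilde\Lambda/\tilde\Lambda(t_0).$$

2.2. *Local likelihood.* Let $K$ be a bounded probability density with compact support, and let $\Phi(u)=(1,u,\dots,u^q)^T$ with $q\ge l$. Set $u_i=(W_i-w_0)/h$ and $X_i^*(t)=\Phi(u_i)\otimes V_i(t)$. The estimator $\hat\xi$ maximizes the concave function

$$\ell_n(\xi)=\sum_{i\in\text{main}}K(u_i)\int_0^{\hat\tau}\big\{\xi^TX_i^*\,dN_i-Y_i\exp(\xi^TX_i^*)\,d\hat\Lambda\big\}.\tag{2.2}$$

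Its first two blocks are written $\hat\theta(w_0)$ and $h\hat\theta'(w_0)$. We set $\hat\xi=0$ if $\hat\tau<t_0$ or if any step is undefined. The normalization of $\tilde\Lambda$ affects only the coordinate $\hat g(w_0)$. From the second auxiliary sample we compute

$$\hat A=(n_1\epsilon)^{-1}\sum_i I(0<W_i-w_0\le\epsilon)\,\Delta_iV_i(X_i)V_i(X_i)^T .$$

2.3. *Asymptotic normality.* Fix a norm $\|\cdot\|$ on $\mathbb R^{p+1}$, an open bounded interval $\mathcal I\ni w_0$, a constant $L_0>0$ and a sequence $\delta_n\to0$. Write

$$[\theta]_s=\sup_{w\ne w'}\frac{\|\theta^{(l)}(w)-\theta^{(l)}(w')\|}{|w-w'|^{\alpha}} .$$

Let $\Theta_n$ consist of the measurable functions $\theta$ such that

$$[\theta]_s\le1\text{ on }\mathcal I,\qquad |\theta^{(i)}(w_0)|\le L_0\ \ (1\le i\le l),\qquad|\theta(w_0)-\theta_0(w_0)|\le\delta_n .$$

Nothing is required outside $\mathcal I$. Any $\theta_0$ that is Hölder of order $s$ near $w_0$ belongs to $\Theta_n$ for a suitable choice of $\mathcal I$, the norm and $L_0$. Let $S=\int K\Phi\Phi^T$ and $S^*=\int K^2\Phi\Phi^T$, and let

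$$\xi_h(\theta)=\int K(u)\{S^{-1}\Phi(u)\}\otimes\theta(w_0+hu)\,du$$

be the local polynomial fit to $\theta$ itself.

THEOREM 1 (Asymptotic normality). *Assume* (2.1) *and Condition* A *of Appendix* A. *Along every sequence $\theta\in\Theta_n$, we have $\hat A\to A$ in probability and*

$$\sqrt{nh}\{\hat\xi-\xi_h(\theta)\}=\frac1{\sqrt{nh}}\sum_{i=1}^nK(u_i)\{S^{-1}\Phi(u_i)\}\otimes A^{-1}\!\int_0^\infty V_i\,d\mathcal M_i+o_p(1),\tag{2.3}$$

*where the sum refers to the original data, without artificial censoring. The right-hand side converges in distribution to $N(0,\Sigma)$, where $\Sigma=S^{-1}S^*S^{-1}\otimes A^{-1}$.*

If $EZ_*^2<\infty$, the regularity requirements of Condition A hold automatically at almost every $w_0$. Only the local smoothness of $\theta_0$ and nondegeneracy then remain. For comparison with [10], put $\mu_2=\int u^2K$ and $\nu_i=\int u^iK^2$. A Taylor expansion of $\xi_h(\theta_0)$ gives the following.

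COROLLARY 1. *Under the conditions of Theorem* 1, *let $s=2$, $q=1$, let $K$ be symmetric, and let $\theta=\theta_0$ be twice continuously differentiable near $w_0$. Then*

$$\sqrt{nh}\{\hat\theta(w_0)-\theta_0(w_0)-h^2\mu_2\theta_0''(w_0)/2\}\to_d N(0,\nu_0A^{-1}),$$

$$\sqrt{nh^3}\{\hat\theta'(w_0)-\theta_0'(w_0)\}\to_d N(0,\nu_2\mu_2^{-2}A^{-1}),$$

*jointly, with independent limits.*

The limit for the derivatives agrees with [10], and $g(w_0)$ itself is now estimated at the rate $\sqrt{nh}$. For $\beta(w_0)$, the variance $\nu_0\Gamma$ of [10] is replaced by $\nu_0(A_2-A_1A_1^T/A_0)^{-1}$. The gain is given by

$$A_2-\frac{A_1A_1^T}{A_0}=\Gamma^{-1}+\int_0^\infty a_0\Big(\frac{a_1}{a_0}-\frac{A_1}{A_0}\Big)^{\otimes2}d\Lambda_0,\tag{2.4}$$

where $x^{\otimes2}=xx^T$. It vanishes only if the weighted covariate mean of the risk set is constant in time.

EXAMPLE 1. Let $Z$ be Bernoulli$(1/2)$ and independent of $W$, with no censoring. Take $\Lambda_0(t)=t$, $f(w_0)=1$, $g(w_0)=0$ and $x=e^{\beta(w_0)}\ge1$. The variance of $\hat\beta(w_0)$ in Corollary 1 is $4\nu_0$ for every $x$. In contrast,

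$$\Gamma^{-1}=\frac12\int_0^\infty\frac{e^{-t}\,xe^{-xt}}{e^{-t}+xe^{-xt}}\,dt\le\frac12\int_0^\infty\min(1,xe^{-xt})\,dt=\frac{1+\log x}{2x}.$$

The ratio of the two variances is therefore unbounded.

**3. Optimality.** The lower bounds in this section apply also to estimators that know $\Lambda_0$ and $Q$.

3.1. *The smallest variance.* For a smooth, compactly supported $\phi:\mathbb R\to\mathbb R^{p+1}$, let $\theta_{n,\phi}(w)=\theta_0(w)+m^{-1/2}\phi((w-w_0)/h)$. Call an estimator $\tilde\xi$ regular if, under $\theta_{n,\phi}$, the sequence $\sqrt m\{\tilde\xi-\xi_h(\theta_{n,\phi})\}$ has a limit law that does not depend on $\phi$.

THEOREM 2. *Under the conditions of Theorem* 1, *the limit law of every regular estimator is the convolution of $N(0,\Sigma)$ with a probability measure. The estimator $\hat\xi$ is regular.*

3.2. *The exact minimax risk.* Theorem 2 fixes the bias and minimizes the variance. We now remove all restrictions on the estimator. Fix $c\in\mathbb R^{p+1}$. Let the loss $\mathcal L$ be continuous, even, nondecreasing on $[0,\infty)$ and of at most polynomial growth, with $\mathcal L(0)=0$. Consider the white noise model

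$$d\mathcal Y(u)=\phi(u)\,du+A^{-1/2}d\mathbb B(u),\qquad u\in\mathbb R,\qquad\phi\in\mathcal H=\{\phi:[\phi]_s\le1\text{ on }\mathbb R\},\tag{3.1}$$

where $\mathbb B$ is a two-sided standard Brownian motion in $\mathbb R^{p+1}$. Its minimax risk, over all possibly randomized rules $\delta$, is

$$R(A)=\inf_\delta\sup_{\phi\in\mathcal H}E_\phi\,\mathcal L\{\delta-c^T\phi(0)\}.$$

Let $\rho_n=n^{-s/(2s+1)}$.

THEOREM 3 (Exact minimax risk). *Assume Condition* A *and $\delta_n/\rho_n\to\infty$. Then*

$$\lim_{n\to\infty}\ \inf_{\tilde\vartheta}\ \sup_{\theta\in\Theta_n}E_\theta\,\mathcal L\Big(\frac{\tilde\vartheta-c^T\theta(w_0)}{\rho_n}\Big)=R(A).$$

*Moreover, there is one sequence of randomized estimators $\hat\vartheta$, depending only on $s$, $\|\cdot\|$, $c$, $\mathcal L$, $w_0$ and $t_0$, whose maximal risk over $\Theta_n$ converges to $R(A)$ for every $(Q,\Lambda_0,\theta_0)$ that satisfies Condition* A.

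Thus an unknown baseline costs nothing to first order, however rough the coefficient functions are. Suppose that $c^T\theta$ has Hölder constant $L$ and the other directions have a sufficiently large one, so that $\|x\|=\max(|c^Tx|/L,\,|x|/L')$ with $L'$ large. The next result then applies.

COROLLARY 2. *Let $\mathcal L(x)=x^2$ and $\sigma^2=c^TA^{-1}c>0$. Suppose that $|c^Tx|\le L\|x\|$ for all $x$, with equality at $x=A^{-1}c$. Then*

$$R(A)=\mathsf C_s\,L^{2/(2s+1)}\sigma^{4s/(2s+1)},$$

*where $\mathsf C_s$ is the minimax risk in the scalar version of* (3.1) *with unit noise and unit Hölder constant. Furthermore, $\mathsf C_2<\frac34\,15^{-1/5}$.*

An estimator with the limit law of Corollary 1 has maximal asymptotic mean squared error $L^2h^4\mu_2^2/4+\nu_0\sigma^2/(nh)$. The minimum over $h$ and $K$ is $\frac34 15^{-1/5}L^{2/5}\sigma^{8/5}n^{-4/5}$, attained by the Epanechnikov kernel [8]. Hence $\hat\vartheta$ improves strictly on all such estimators.

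These results are asymptotic. The tuning constants are chosen for the proofs, the smoothness $s$ is taken as known, and we do not obtain a closed form for $\mathsf C_s$.

## APPENDIX A: PROOFS

**A.1. Notation and conditions.** We write $|\cdot|$ for the Euclidean or operator norm, $\mathbf I$ for an identity matrix and $\preceq$ for the usual order on symmetric matrices. The letters $\kappa$ and $\gamma$ denote positive constants that may change from line to line.

CONDITION A.

1. The function $\theta_0$ is Hölder of order $s$ near $w_0$.
2. The matrix $A$ is finite and, as $b\to0$,
$$\frac1b\int_{|w-w_0|\le b}\Big\{|f(w)-f(w_0)|+\int_0^\infty|a(t,w)-a(t)|\,d\Lambda_0(t)\Big\}dw\to0 .$$
3. We have $\lim_{B\to\infty}\limsup_{b\to0}b^{-1}E\{Z_*^2I(Z_*>B,\ |W-w_0|\le b)\}=0$.
4. The matrix $\Gamma^{-1}$ is positive definite, and $\int_{t_0}^\infty a_0\,d\Lambda_0>0$.

Conditions A.2 and A.3 replace the continuity and Lindeberg conditions of [10]. If $EZ_*^2<\infty$, they hold at almost every $w_0$. To see this, apply Lebesgue's differentiation theorem to $f$, to the Bochner integrable map $w\mapsto a(\cdot,w)\in L_1(\Lambda_0)$, and to the functions $f(w)E\{Z_*^2I(Z_*>B)\mid W=w\}$, $B=1,2,\dots$.

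Condition A.4 is the nondegeneracy assumption of [10], together with the requirement that $t_0$ be chosen inside the period in which failures occur. By (2.4) it makes $A$ positive definite. Also $f(w_0)\ge A_0>0$.

All statements below are made along an arbitrary sequence $\theta\in\Theta_n$, which gives uniformity over $\Theta_n$. These functions are uniformly bounded and uniformly Hölder of order $r$ on $\mathcal I$. Let $a_n(t,w)$ be $a(t,w)$ computed under this $\theta$ from the artificially censored data. In those data $|\eta(t)|\le\kappa M$ while a subject with $W\in\mathcal I$ is at risk, and $e^{\kappa M}=o(\log n)$. Given the covariates, $\int Ye^\eta\,d\Lambda_0$ is stochastically smaller than a standard exponential variable.

We also need an elementary inequality. Given $x,y\in\mathbb R$ and $B\ge0$, let $z=x$ if $|x-y|\le2B/3$ and $z=y$ otherwise. Then

$$\mathcal L(z)\le\mathcal L(|x|\wedge B)+\mathcal L(3y)I(|y|>B/3).\tag{A.1}$$

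Indeed, $|z|\le|x|\wedge B$ if $|y|\le B/3$, and $|z|\le3|y|$ otherwise.

**A.2. Proof of main results.**

LEMMA A.1. *If $b\to0$, then $b^{-1}\int_{|w-w_0|\le b}\int|a_n(t,w)-a(t)|\,d\Lambda_0(t)\,dw\to0$. The same holds without artificial censoring.*

PROOF. Given $(W,Z,C)$, let $p_\theta$ be the density of $T$ with respect to $\Lambda_0$. Then $a(t,w)=f(w)E\{I(t\le C)p_{\theta_0}(t)V(t)^{\otimes2}\mid W=w\}$.

Fix $B$ and take $n$ so large that $M\ge B$. On $\{Z_*\le B,\ |W-w_0|\le b\}$ there is no artificial censoring, and $|(\theta-\theta_0)(W)^TV(t)|\le\varepsilon_n$ with $\varepsilon_n\to0$. Changing variables to the cumulative hazard under $\theta_0$ gives

$$\int_0^C|p_\theta-p_{\theta_0}|\,d\Lambda_0\le\int_0^\infty\{e^{\varepsilon_n}\exp(-e^{-\varepsilon_n}x)-e^{-\varepsilon_n}\exp(-e^{\varepsilon_n}x)\}\,dx=e^{2\varepsilon_n}-e^{-2\varepsilon_n}.$$

On $\{Z_*>B\}$, each of the two time integrals is at most $1+Z_*^2$. Let $n\to\infty$ and then $B\to\infty$, using Conditions A.2 and A.3. $\square$

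For bounded measurable $\phi$ with compact support, define from the original data

$$\mathbb Z_n(\phi)=m^{-1/2}\sum_{i=1}^n\int_0^\infty\phi(u_i)^TV_i\,d\mathcal M_i .$$

LEMMA A.2. *We have $\mathbb Z_n(\phi)\to_dN(0,\int\phi^TA\phi)$. The log-likelihood ratio of $\theta+m^{-1/2}\phi((\cdot-w_0)/h)$ to $\theta$ equals $\mathbb Z_n(\phi)-\frac12\int\phi^TA\phi+o_p(1)$.*

PROOF. Put $\psi_i=m^{-1/2}\phi(u_i)^TV_i$ and $\mathcal Q_n=\sum_i\int\psi_i^2Y_ie^{\eta_i}d\Lambda_0$. By Lemma A.1, $E\mathcal Q_n\to\int\phi^TA\phi$, both with and without artificial censoring. Hence that censoring changes $\mathcal Q_n$ by $o(1)$ in $L_1$ and $\mathbb Z_n(\phi)$ by $o(1)$ in $L_2$.

After it, both the variance of $\mathcal Q_n$ and the sum of the fourth moments of the terms of $\mathbb Z_n(\phi)$ are $O(M^4/m)$. Thus $\mathcal Q_n\to\int\phi^TA\phi$ in probability, and Lyapunov's theorem gives the first claim.

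The log-likelihood ratio is

$$\mathbb Z_n(\phi)-\sum_i\int(e^{\psi_i}-1-\psi_i)Y_ie^{\eta_i}d\Lambda_0 .$$

By Condition A.3, $nP(Z_*>\varepsilon\sqrt m,\ |W-w_0|\le\kappa h)\to0$ for each $\varepsilon>0$. Therefore $\max_i\sup_{t\le X_i}|\psi_i(t)|=o_p(1)$, and the last sum is $\mathcal Q_n/2+o_p(1)$. $\square$

In the next two lemmas, all variables refer to the artificially censored data.

LEMMA A.3. (a) *We have $P(\hat\tau\ge t_0)\to1$, and $\int_{\hat\tau}^\infty|a|\,d\Lambda_0\to0$ in probability.*

(b) *For each $\gamma>0$ there is a $\kappa$ such that, for all large $n$ and all nonrandom measurable $\varphi$ with $|\varphi|\le1$,*

$$P\Big\{\hat\tau\ge t_0,\ \Big|\int_0^{\hat\tau}\varphi\,d(\hat\Lambda-\Lambda_0)\Big|>d^r\log^\kappa n\Big\}\le\log^{-\gamma}n .$$

*Here the second inequality in braces is deemed to hold if $\hat\Lambda$ is undefined.*

PROOF. In this proof, $\lesssim$ denotes an inequality up to a power of $\log n$. Note that $d^r=(nd)^{-1}\ge n^{-1/2}$, $n_0^{-1}\lesssim d^r$ and $(Jn_0)^{-1}\lesssim n^{-1}$.

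Given the stratum labels, the subjects are independent, and those in stratum $j$ have the law $P_j=P(\cdot\mid W\in\mathcal I_j)$. The size $n_0$ is a power of $n$ up to logarithms, and $|D|\le2M$. By the Hoeffding and Dvoretzky–Kiefer–Wolfowitz inequalities, the following holds in all strata with at least $5n_0$ subjects, outside an event of probability $O(1/n)$. The screening average of $DD^T$ is within $\epsilon/2$ of $E_jDD^T$. The fractions at risk among the screening subjects and in the baseline group are within $\epsilon/4$ of $P_j(X\ge t)$, uniformly in $t$.

For any bounded $\omega$ with $\omega(0)=0$, the martingale property gives

$$E_j\omega(D)=\int E_j\big[Y_1Y_2\{e^{\eta_1}\omega(Z_1-Z_2)+e^{\eta_2}\omega(Z_2-Z_1)\}\big]d\Lambda_0,\tag{A.2}$$

where the subscripts 1 and 2 denote the members of a pair. Also $\int E_j\{Y_1Y_2(e^{\eta_1}+e^{\eta_2})\}d\Lambda_0\le1$.

(a) Let $\bar f_j$ and $\bar a_j(t)$ be the averages of $f(w)$ and $a_n(t,w)$ over $\mathcal I_j$. By Lemma A.1 and Markov's inequality, there is a sequence $\varepsilon_n\to0$ such that all but a fraction $\varepsilon_n$ of the strata satisfy

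$$|\bar f_j-f(w_0)|+\int|\bar a_j-a|\,d\Lambda_0\le\varepsilon_n .$$

Call these strata regular. Their expected sizes are of order $n_0\log n$, so with probability tending to 1 they all contain $5n_0$ subjects. By (A.2),

$$E_jDD^T\succeq2e^{-\kappa M}\bar f_j^{-2}\int(\bar a_{j0}\bar a_{j2}-\bar a_{j1}\bar a_{j1}^T)\,d\Lambda_0 .$$

The smallest eigenvalue of the integral is bounded away from zero over regular strata. Otherwise, take a subsequence along which $\bar a_j\to a$ almost everywhere and the minimizing unit vectors converge. Fatou's lemma then contradicts Condition A.4. Since $e^{-\kappa M}/\epsilon\to\infty$, all regular strata pass with probability tending to 1.

Now fix $t$ with $\int_t^\infty a_0\,d\Lambda_0>0$. In regular strata, $P_j(X\ge t)\ge\bar f_j^{-1}\int_t^\infty\bar a_{j0}\,d\Lambda_0$ is bounded away from zero. These strata form a majority, so $P(\hat\tau\ge t)\to1$. As $t$ increases to the supremum of such times, $\int_t^\infty|a|\,d\Lambda_0\to0$, because $a$ vanishes wherever $a_0$ does. This proves (a).

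(b) Condition on labels and screening data for which $\hat\tau\ge t_0$ and the bounds above hold. Then $\hat\tau$ and $\mathcal J$ are fixed, $|\mathcal J|\ge J/2$, and for $j\in\mathcal J$,

$$E_jDD^T\succeq\epsilon\mathbf I/2,\qquad P_j(X\ge\hat\tau)\ge\epsilon/2 .$$

Since $1\ge P_j(\Delta=1)\ge e^{-\kappa M}P_j(X\ge\hat\tau)\Lambda_0(\hat\tau)$, we have $\Lambda_0(\hat\tau)\lesssim1$.

Let $(g_j,\beta_j)$ be the value of $\theta$ at the right endpoint of $\mathcal I_j$, and put $\eta^0=g_j+\beta_j^TZ$. In stratum $j$ we have $|\eta-\eta^0|\le\kappa Md^r$. Let $U_j$ and $-H_j$ be the gradient and Hessian at $\beta_j$ of the pair log-likelihood divided by $n_0$. Thus $U_j$ is the average of $D/(1+e^{\beta_j^TD})$. By (A.2),

$$EU_j=\int E_j\Big\{Y_1Y_2(Z_1-Z_2)\frac{e^{\eta_1+\eta_2^0}-e^{\eta_2+\eta_1^0}}{e^{\eta_1^0}+e^{\eta_2^0}}\Big\}d\Lambda_0 .$$

The fraction is at most $\kappa Md^r(e^{\eta_1}+e^{\eta_2})$ in absolute value, so $|EU_j|\lesssim d^r$.

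Further, $\bar H_j=EH_j\succeq e^{-\kappa M}\epsilon\mathbf I$, and the Hessian is Lipschitz in $\beta$ with constant $\kappa M^3$. Hoeffding's inequality gives $|U_j|+|H_j-\bar H_j|\lesssim n_0^{-1/2}$ for all $j\in\mathcal J$, outside an event of probability $O(1/n)$. By concavity, $\hat\beta_j$ then exists, and

$$|\hat\beta_j-\beta_j|\lesssim n_0^{-1/2},\qquad|\hat\beta_j-\beta_j-\bar H_j^{-1}U_j|\lesssim d^r.\tag{A.3}$$

On $[0,\hat\tau]$ define

$$d\Lambda_j^0=\chi_j\,d\bar N_j/S_j(\cdot,\beta_j),$$

where $\chi_j(t)$ is the predictable indicator that at least $\epsilon n_0/4$ members of the baseline group are at risk. The total mass of $\Lambda_j^0$ is $\lesssim1$. Outside an event of probability $O(1/n)$, all the $\chi_j$ equal 1 on $[0,\hat\tau]$. Expanding $1/S_j(t,\hat\beta_j)$ and using (A.3), we obtain

$$\Big|\int\varphi\,d\tilde\Lambda-\frac1{|\mathcal J|}\sum_{j\in\mathcal J}\int\varphi\,d\Lambda_j^0+\frac1{|\mathcal J|}\sum_{j\in\mathcal J}v_j^T\bar H_j^{-1}U_j\Big|\lesssim d^r,$$

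where $v_j=\int\varphi\,\nabla_\beta\log S_j(\cdot,\beta_j)\,d\Lambda_j^0$ satisfies $|v_j|\lesssim1$.

The $v_j$ depend only on the baseline groups, which are independent of the $U_j$. Hence the second average has conditional mean $\lesssim d^r$ and conditional variance $\lesssim(Jn_0)^{-1}$.

The martingale part of the first average also has variance $\lesssim(Jn_0)^{-1}$. When all $\chi_j=1$, its compensator differs from $\bar c\int_0^{\hat\tau}\varphi\,d\Lambda_0$ by at most $\kappa Md^r\Lambda_0(\hat\tau)$, where $\bar c=|\mathcal J|^{-1}\sum_{j\in\mathcal J}e^{g_j}$ is bounded away from $0$ and $\infty$.

Chebyshev's inequality now gives

$$\Big|\int\varphi\,d\tilde\Lambda-\bar c\int_0^{\hat\tau}\varphi\,d\Lambda_0\Big|\lesssim d^r,$$

with exceptional probability at most any prescribed power of $1/\log n$. Taking $\varphi=I_{[0,t_0]}$ shows that $|\tilde\Lambda(t_0)-\bar c|\lesssim d^r$. Division yields (b). $\square$

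The next lemma allows a general weight $K\ge0$ and a general vector of functions $\Phi$ in (2.2), both nonrandom but possibly depending on $n$. Suppose that $K$ vanishes outside $[-\log m,\log m]$, and that $\sup K$, $\sup_{K>0}|\Phi|$ and the dimension of $\Phi$ are at most $\log m$. Let $\xi^\circ$ be a nonrandom vector whose residual

$$e(u)=\theta(w_0+hu)-(\Phi(u)^T\otimes\mathbf I)\xi^\circ$$

satisfies $|e(u)|\le\kappa m^{-1/2}$ on $\{K>0\}$. Define

$$A_n(u)=\frac{n_2}n\int_0^{\hat\tau}a_n(t,w_0+hu)\,d\Lambda_0(t),\qquad G=\int K\,\Phi\Phi^T\otimes A_n\,du,$$

$$\mathbf b=\sqrt m\int K\,\Phi\otimes(A_ne)\,du,\qquad\zeta=m^{-1/2}\sum_{i\in\text{main}}K(u_i)\int_0^{\hat\tau}X_i^*\,d\mathcal M_i .$$

By Lemmas A.1 and A.3(a), for each fixed $B$,

$$\int_{-B}^B|A_n(u)-A|\,du\to0\quad\text{in probability}.\tag{A.4}$$

LEMMA A.4. *There is a $\gamma>0$ such that, outside an event of probability $O(1/\log m)$, the following holds. If $\hat\tau\ge t_0$ and $G\succeq\mathbf I/\log m$, then $\hat\xi$ exists and*

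$$|\sqrt m(\hat\xi-\xi^\circ)-G^{-1}(\zeta+\mathbf b)|\le m^{-\gamma}.$$

PROOF. Here $\lesssim$ hides powers of $\log m$. The expected number of subjects with $K(u_i)>0$ is $\lesssim m$. Hence, given the auxiliary samples, an average

$$m^{-1}\sum_iK(u_i)\int_0^{\hat\tau}\psi_iY_ie^{\eta_i}d\Lambda_0,$$

in which $\psi_i$ depends only on subject $i$ and $|\psi_i|\lesssim1$, has mean $\lesssim1$ and standard deviation $\lesssim m^{-1/2}$. Moreover, $|e(u_i)^TV_i|\lesssim m^{-1/2}$ and

$$\exp(\xi^{\circ T}X_i^*)=e^{\eta_i}\big[1-e(u_i)^TV_i+O\{(e(u_i)^TV_i)^2\}\big].$$

If $\hat\Lambda$ is replaced by $\Lambda_0$ in (2.2), Chebyshev's inequality therefore gives $|\zeta|+|\mathbf b|\lesssim1$ and

$$|m^{-1/2}\ell_n'(\xi^\circ)-\zeta-\mathbf b|+|m^{-1}\ell_n''(\xi^\circ)+G|\lesssim m^{-1/2},\tag{A.5}$$

outside an event of probability $O(1/\log m)$.

To restore $\hat\Lambda$, consider the entries of

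$$m^{-1}\sum_iK(u_i)Y_i(t)\exp\{\xi^{\circ T}X_i^*(t)\}X_i^*(t)^{\otimes k},\qquad k=1,2 .$$

They are functions of $t$ determined by the main sample. By Markov's inequality they are bounded by a power of $\log n$, outside an event of probability $O(1/\log m)$. Apply Lemma A.3(b) conditionally on the main sample. The left-hand side of (A.5) changes by at most $m^{1/2}d^r\log^\kappa n$. This is bounded by a negative power of $n$, because $m^{1/2}=O(n^{s/(2s+1)})$ and $r/(1+r)>s/(2s+1)$.

Finally, for $|x|\le m^{1/8}$, the matrix $-\ell_n''(\xi^\circ+m^{-1/2}x)$ lies between $(1-m^{-1/4})$ and $(1+m^{-1/4})$ times its value at $x=0$. Since $G\succeq\mathbf I/\log m$, concavity places the unique maximizer at some $|x|\lesssim1$. Expanding the likelihood equation there proves the lemma. $\square$

PROOF OF THEOREM 1. By Lemma A.1, $E\hat A\to A$. The entries of $\hat A$ have variance $O\{M^4/(n_1\epsilon)\}$, so $\hat A$ is consistent.

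In Lemma A.4, let $\xi^\circ$ represent the Taylor polynomial of $\theta$ of degree $l$. Then $|e|\le\kappa h^s=O(m^{-1/2})$. By (A.4), $G\to S\otimes A$ in probability. Since $\xi_h$ reproduces polynomials of degree $q$,

$$G^{-1}\mathbf b=\sqrt m\int K\,(S^{-1}\Phi)\otimes e\,du+o_p(1)=\sqrt m\{\xi_h(\theta)-\xi^\circ\}+o_p(1).$$

Now add to $\zeta$ the terms of the auxiliary subjects, the times after $\hat\tau$ and the times removed by artificial censoring. The first addition has variance $O(n_1/n)$. Given the auxiliary samples, the other two have variance $o_p(1)$, by Lemma A.1 and (A.4). This proves (2.3). The limit law follows from Lemma A.2 and the Cramér–Wold device. $\square$

PROOF OF THEOREM 2. Lemma A.2 gives local asymptotic normality for the inner product $\int\phi^TA\psi$. The parameter has the continuous linear derivative

$$\sqrt m\{\xi_h(\theta_{n,\phi})-\xi_h(\theta_0)\}=\int K\,(S^{-1}\Phi)\otimes\phi\,du .$$

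In this situation the convolution theorem ([18], Theorem 3.11.2) states that the limit law of a regular estimator has a centered normal factor, whose covariance is the Gram matrix of the Riesz representers of the derivative. These representers are the columns of $K\,(S^{-1}\Phi)^T\otimes A^{-1}$, and their Gram matrix is $\Sigma$. Regularity of $\hat\xi$ follows from (2.3) and Le Cam's third lemma. $\square$

For Theorem 3, partition $[-k,k)$ into intervals of length $2^{-k}$. Let $\Phi_k$ be an orthonormal basis of the piecewise polynomials of degree at most $l$, formed from the Legendre polynomials on each interval. In model (3.1) with a positive definite $F$ in place of $A$, let $\mathcal Y_k=\int\Phi_k\otimes d\mathcal Y$. This vector is normal with mean $\int\Phi_k\otimes\phi$ and covariance $\mathbf I\otimes F^{-1}$. Let $R_k(F)$ be the minimax risk over $\mathcal H$ of rules based on $\mathcal Y_k$. It is nonincreasing in $k$ and in $F$. The following lemma is proved in Appendix B.

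LEMMA A.5. (a) *We have $R_1(F)<\infty$ and $\limsup_{k\to\infty,\,F\to A}R_k(F)\le R(A)$.*

(b) *For each $\varepsilon>0$, some prior on finitely many compactly supported members of $\mathcal H$ has Bayes risk at least $R(A)-\varepsilon$ in* (3.1).

PROOF OF THEOREM 3. Take $h=n^{-1/(2s+1)}$, so that $m^{-1/2}=h^s=\rho_n$, and write $\vartheta=c^T\theta(w_0)$. We prove the lower bound in part (a) and construct $\hat\vartheta$ in parts (b)–(d).

(a) *Lower bound.* Let the prior of Lemma A.5(b) give mass $\pi_j$ to $\phi_j$. For large $n$, the constant function $\theta_0(w_0)$ and the functions $\theta_0(w_0)+\rho_n\phi_j((\cdot-w_0)/h)$ belong to $\Theta_n$. Let $L_{nj}$ be their likelihood ratios with respect to the constant function. The maximal risk of any estimator is at least

$$E\,\inf_{x}\sum_j\pi_jL_{nj}\,\mathcal L\{x-c^T\phi_j(0)\},$$

with the expectation taken under the constant function. The integrand is a continuous nonnegative function of $(L_{nj})_j$. By Lemma A.2, this vector converges in distribution to the vector of likelihood ratios in (3.1) under $\phi=0$. Fatou's lemma gives the lower limit $R(A)-\varepsilon$.

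(b) *A preliminary estimator with bounded moments.* We use the median and interval intersection device of [6]. Let $j_n=\lceil\log^2n\rceil$. For $j\le j_n$, split the data into $j$ subsamples of size $\lfloor n/j\rfloor$. In each, compute $c^T\hat\theta(w_0)$ with a fixed kernel and bandwidth $\lfloor n/j\rfloor^{-1/(2s+1)}$. Let $\vartheta_j$ be the median of these estimates.

By Theorem 1, for some $\kappa$ and all large $n$, each estimate errs by more than $\kappa j^{1/2}\rho_n$ with probability at most $1/4$. By Hoeffding's inequality, there is a $j_0$ such that the interval $[\vartheta_j-j\rho_n,\vartheta_j+j\rho_n]$ misses $\vartheta$ with probability at most $e^{-j/8}$ for $j_0\le j\le j_n$.

Take the least $j$ for which the intervals numbered $j,\dots,j_n$ intersect. Let $\vartheta'$ be the midpoint of their intersection, truncated to $[-n,n]$. Then

$$P(|\vartheta'-\vartheta|>2j\rho_n)\le9e^{-j/8},\qquad j_0\le j\le j_n .$$

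Since $|\vartheta'-\vartheta|/\rho_n\le2n^{3/2}$ for large $n$, all moments of $(\vartheta'-\vartheta)/\rho_n$ are bounded.

(c) *The estimator.* For $k\le k_n=\lfloor\log\log n\rfloor$, let $\hat\xi_k$ maximize (2.2) with $\Phi=\Phi_k$ and $K=I_{[-k,k)}$. These choices satisfy the assumptions of Lemma A.4. Let $G_k$ be the corresponding matrix $G$, and estimate it from the second auxiliary sample by

$$\hat G_k=\frac{n_2}{nn_1h}\sum_i\int_0^{\hat\tau}X_i^{*\otimes2}\,dN_i .$$

Given the first auxiliary sample, $\hat G_k$ is unbiased. By Chebyshev's inequality, $\max_{k\le k_n}|\hat G_k-G_k|\le m^{-1/4}$ outside an event of probability $O(1/\log m)$.

Round the entries of $\hat A$ to multiples of $1/n$, so that only countably many rules are needed below. Let $\hat k$ be the largest $k\in[3,k_n]$ such that

$$k^{-1}\mathbf I\preceq\hat A\preceq k\mathbf I,\qquad(1-k^{-1})\,\mathbf I\otimes\hat A\preceq\hat G_k\preceq(1+k^{-1})\,\mathbf I\otimes\hat A .\tag{A.6}$$

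If there is no such $k$, or if $\hat\tau<t_0$, put $\hat k=0$ and $\hat\vartheta=\vartheta'$. By (A.4), each fixed large $k$ satisfies (A.6) with probability tending to 1. Hence $\hat k\to\infty$ in probability.

When $\hat k=k\ge3$, put $\hat F=(1-2/k)\hat A$. By (A.6),

$$\Omega=\mathbf I\otimes\hat F^{-1}-\hat G_k^{-1}\succeq k^{-2}\mathbf I .$$

Add independent $N(0,\Omega)$ noise to $\sqrt m\,\hat\xi_k$. To the result apply a rule for $\mathcal Y_k$ whose maximal risk is at most $R_k(\hat F)+1/k$, and multiply by $\rho_n$. Call this estimator $\vartheta''$. Finally, let $\hat\vartheta=\vartheta''$ if $|\vartheta''-\vartheta'|\le2\hat k\rho_n/3$, and $\hat\vartheta=\vartheta'$ otherwise.

(d) *Its risk.* Apply (A.1) with $B=\hat k$. The expectation of the last term tends to zero, by (b) and because $\hat k\to\infty$ in probability. It remains to bound the expectation of

$$\mathcal L\{(|\vartheta''-\vartheta|/\rho_n)\wedge\hat k\}\,I(\hat k\ge3).\tag{A.7}$$

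This variable is at most $\mathcal L(k_n)$, a power of $\log\log n$. We may therefore ignore the exceptional events of Lemma A.4 for all $k\le k_n$, the exceptional event for the $\hat G_k$, and the event $|\hat A-E\hat A|>n^{-1/4}$. We may also ignore total variation errors of order $m^{-\gamma}$.

On $[-k_n,k_n]$, the function $\rho_n^{-1}\theta(w_0+hu)$ agrees with some $\phi\in\mathcal H$; simply continue its $l$th derivative as a constant on each side. Note that $c^T\phi(0)=\vartheta/\rho_n$. In Lemma A.4 take $\xi^\circ=\rho_n\int\Phi_k\otimes\phi$, so that $|e|\le\kappa2^{-ks}\rho_n$. On $\{\hat k=k\}$ we get

$$\sqrt m\,\hat\xi_k=\int\Phi_k\otimes\phi+G_k^{-1}\mathbf b+G_k^{-1}\zeta+O(m^{-\gamma}).$$

Given the auxiliary samples, $G_k^{-1}\zeta$ is a sum of independent centered vectors. Its covariance is $G_k^{-1}$, since $K^2=K$. The sum of the third absolute moments of its terms is at most $m^{-1/2}\log^\kappa m$.

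Convolution with $N(0,\Omega)$ turns any function bounded by 1 into one whose first three derivatives are bounded by $\kappa k^3$. Thus, after the noise is added, each of the following steps costs $O(m^{-\gamma})$ in total variation: dropping the remainder; replacing $G_k^{-1}\zeta$ by a normal vector, term by term as in Lindeberg's method; and replacing its covariance by $\hat G_k^{-1}$. The resulting law is

$$N\Big(\int\Phi_k\otimes\phi+G_k^{-1}\mathbf b,\ \ \mathbf I\otimes\hat F^{-1}\Big).$$

Since $\mathbf I\otimes\hat F\preceq G_k$, removing the shift $G_k^{-1}\mathbf b$ costs at most $(\mathbf b^TG_k^{-1}\mathbf b)^{1/2}$. By the Cauchy–Schwarz inequality and (A.6),

$$\mathbf b^TG_k^{-1}\mathbf b\le m\int_{-k}^ke^TA_ne\,du\le\kappa4^{-ks}\int_{-k}^k\operatorname{tr}A_n\,du\le\kappa4^{-ks}k|G_k|\le\kappa k^24^{-ks}.$$

What is left is exactly the law of $\mathcal Y_k$. Consequently, the expectation of (A.7) is at most

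$$E\big[\{R_{\hat k}(\hat F)+\hat k^{-1}+\kappa\,\mathcal L(\hat k)\,\hat k\,2^{-s\hat k}\}\,I(\hat k\ge3,\ |\hat A-E\hat A|\le n^{-1/4})\big]+o(1).$$

For large $n$ we have $\hat F\succeq A/4$ on this event, so the integrand is bounded. Also $\hat k\to\infty$ and $\hat F\to A$ in probability. Lemma A.5(a) gives the upper limit $R(A)$. $\square$

PROOF OF COROLLARY 2. The process $c^T\mathcal Y$ is a scalar white noise observation of $c^T\phi$, with noise level $\sigma$ and Hölder constant $L$. So $R(A)$ is at most the scalar minimax risk.

Conversely, let $v=A^{-1}c/\sigma^2$, so that $c^Tv=1$ and $\|v\|=1/L$. In the submodel $\phi=v\psi$, the process $\mathcal Y-vc^T\mathcal Y$ is pure noise independent of $c^T\mathcal Y$. The two risks are therefore equal. Rescaling $u$ by $(\sigma/L)^{2/(2s+1)}$ gives the formula.

For the strict inequality we follow the perturbation idea of Sacks and Strawderman [17]. Take $L=\sigma=1$ and $s=2$, and let $K$ be the Epanechnikov density on $[-15^{1/5},15^{1/5}]$. The estimator $\delta=\int K\,d\mathcal Y$ has bias

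$$b=\int P\psi'',\qquad P(u)=\int(x-|u|)_+K(x)\,dx\ge0 .$$

The largest bias is $b^*=\int P$, and the maximal risk is $\frac3415^{-1/5}$.

Let $H$ be the normalized Legendre polynomial of degree two on $[-1,1]$, and let $z=\int H\,d\mathcal Y\sim N(\mu,1)$. The mean $\mu$ is the integral of $\psi''$ against a bounded function on $[-1,1]$, where $P$ is bounded away from zero. Hence $b\to\pm b^*$ forces $\mu\to\pm\mu^*$, where $\mu^*=\int u^2H/2>0$.

For a bounded odd function $\omega$, with $\varphi$ the standard normal density,

$$E[\{\delta-\psi(0)\}\omega(z)]=\int\omega(x)\Big\{b+(x-\mu)\int KH\Big\}\varphi(x-\mu)\,dx .$$

This expression is bounded, continuous in $(b,\mu)$ and unchanged when $(b,\mu)$ changes sign. At $(b^*,\mu^*)$, the function that multiplies $\omega$ is not even, so $\omega$ can be chosen to make the expression positive there.

For small $\varepsilon>0$, passing to $\delta-\varepsilon\omega(z)$ thus lowers the risk by a fixed multiple of $\varepsilon$ when $|b|$ is near $b^*$. Elsewhere the risk is bounded away from its maximum and changes by $O(\varepsilon)$. The maximal risk strictly decreases. $\square$

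## APPENDIX B

PROOF OF LEMMA A.5. Let $\mathbf j(\phi)=(\phi^{(i)}(0))_{i\le l}$. The polynomial fit on $[0,1/2)$ is a function of $\mathcal Y_1$. It yields an estimator $\hat{\mathbf j}$ of $\mathbf j(\phi)$ with Gaussian error and with bias bounded uniformly over $\mathcal H$. In particular $R_1(F)<\infty$.

Apply (A.1) with $y$ equal to the error of the resulting estimator of $c^T\phi(0)$. It shows that replacing $\mathcal L(x)$ by $\mathcal L(|x|\wedge B)$ lowers $R(F)$ and $R_k(F)$ by an amount that tends to zero as $B\to\infty$, uniformly in $k$ and in $F\succeq A/4$. We may therefore assume that $\mathcal L$ is bounded, and hence uniformly continuous.

*Compact subclasses.* Let $\mathcal H_B$ consist of the $\phi\in\mathcal H$ for which all coordinates of $\mathbf j(\phi)$ lie in $[-B,B]$. This set is compact under locally uniform convergence, and for it the actions may be confined to a bounded interval. For a prior $\pi$ on $\mathcal H_B$, let $\mathcal B_k(\pi)$ and $\mathcal B(\pi)$ be the Bayes risks based on $\mathcal Y_k$ and on $\mathcal Y$.

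For fixed $k$, the risk functions of all rules are equicontinuous on $\mathcal H_B$. Thus $\mathcal B_k$ is weakly continuous. The minimax theorem for finite parameter sets, applied to finer and finer nets, shows that the minimax risk $R_{k,B}$ over $\mathcal H_B$ equals $\max_\pi\mathcal B_k(\pi)$.

The $\sigma$-fields generated by the $\mathcal Y_k$ increase to that of $\mathcal Y$. By martingale convergence, $\mathcal B_k(\pi)\downarrow\mathcal B(\pi)$. Let $\pi_B$ be a weak limit point of maximizers of the $\mathcal B_k$. For each $k_0$ we have $\lim_kR_{k,B}\le\mathcal B_{k_0}(\pi_B)$, and hence

$$\lim_kR_{k,B}\le\mathcal B(\pi_B)\le R(A).\tag{B.1}$$

*The whole class.* We use a randomized form of Le Cam's discretization [14]. Round $\hat{\mathbf j}$ down to a cubic lattice of mesh $B$ with an independent uniform shift. With probability at least $1-\kappa/B$, the result equals the rounding of $\mathbf j(\phi)$, which for given $\phi$ depends only on the shift.

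Subtract from the signal the polynomial whose derivatives at zero are the rounded values. Apply a nearly minimax rule for $\mathcal H_B$, and add back the subtracted value of $c^T\phi(0)$. This shows that $R_k(A)\le R_{k,B}+\kappa/B$, with $\kappa$ independent of $k$ and $B$. Together with (B.1), it gives

$$R(A)\le\lim_kR_k(A)\le\mathcal B(\pi_B)+\kappa/B\le R(A)+\kappa/B.\tag{B.2}$$

Hence $R_k(A)\downarrow R(A)$. For fixed $k$, the law of $\mathcal Y_k$ is continuous in $F$ in total variation, uniformly in $\phi$, so $R_k(F)$ is continuous in $F$. Monotonicity in $k$ now proves (a).

*Compactly supported signals.* Fix $B$ so large that $\mathcal B(\pi_B)\ge R(A)-\varepsilon/2$. Let $\chi_0$ be smooth and compactly supported, with values in $[0,1]$ and $\chi_0(0)=1$. For small $\lambda>0$, put $\chi(u)=\chi_0\{\lambda\log(1+u^2)\}$. For $\phi\in\mathcal H_B$,

$$|\chi^{(i)}(u)|\le\kappa\lambda(1+|u|)^{-i}\quad(1\le i\le l+1),\qquad\|\phi^{(i)}(u)\|\le\kappa(1+|u|)^{s-i}\quad(0\le i\le l).$$

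In the Leibniz expansion of $(\chi\phi)^{(l)}$, each term other than $\chi\phi^{(l)}$ has derivative bounded by $\kappa\lambda(1+|u|)^{\alpha-1}$. Its Hölder constant of order $\alpha$ is therefore at most $\kappa\lambda$. For the remaining term, if $|v|\le|u|$, then

$$|\chi(u)-\chi(v)|\,\|\phi^{(l)}(v)\|\le\kappa\lambda(1+|v|)^\alpha\log\frac{1+|u|}{1+|v|}\le\kappa\lambda|u-v|^\alpha,$$

since $\log(1+x)\le x^\alpha/\alpha$. It follows that $[\chi\phi]_s\le1+\kappa\lambda$. With $\tilde\chi=\chi/(1+\kappa\lambda)$, the function $\tilde\chi\phi$ thus belongs to $\mathcal H$.

Because $0\le\tilde\chi\le1$, an observation with signal $\tilde\chi\phi$ can be simulated from one with signal $\phi$. Multiply $d\mathcal Y$ by $\tilde\chi$ and add $(1-\tilde\chi^2)^{1/2}$ times an independent copy of the noise. The target $c^T\phi(0)$ changes by $O(\lambda)$. Hence, for small $\lambda$, the image of $\pi_B$ under $\phi\mapsto\tilde\chi\phi$ has Bayes risk at least $R(A)-3\varepsilon/4$.

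The image of $\mathcal H_B$ is compact in the uniform norm, and its members share a compact support. The risk functions of all rules based on $\mathcal Y$ are therefore equicontinuous on it. Moving the prior to a sufficiently fine finite net proves (b). $\square$

## REFERENCES

[1] Breslow, N. E. (1972). Discussion of "Regression models and life-tables," by D. R. Cox. *J. Roy. Statist. Soc. Ser. B* **34** 216–217.

[2] Cai, J., Fan, J., Zhou, H. and Zhou, Y. (2007). Hazard models with varying coefficients for multivariate failure time data. *Ann. Statist.* **35** 324–354.

[3] Chen, K., Guo, S., Sun, L. and Wang, J.-L. (2010). Global partial likelihood for nonparametric proportional hazards models. *J. Amer. Statist. Assoc.* **105** 750–760.

[4] Chen, K., Lin, H. and Zhou, Y. (2012). Efficient estimation for the Cox model with varying coefficients. *Biometrika* **99** 379–392.

[5] Chen, S. and Zhou, L. (2007). Local partial likelihood estimation in proportional hazards regression. *Ann. Statist.* **35** 888–916.

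[6] Devroye, L., Lerasle, M., Lugosi, G. and Oliveira, R. I. (2016). Sub-Gaussian mean estimators. *Ann. Statist.* **44** 2695–2725.

[7] Donoho, D. L. and Liu, R. C. (1991). Geometrizing rates of convergence, III. *Ann. Statist.* **19** 668–701.

[8] Fan, J. (1993). Local linear regression smoothers and their minimax efficiencies. *Ann. Statist.* **21** 196–216.

[9] Fan, J., Gijbels, I. and King, M. (1997). Local likelihood and local partial likelihood in hazard regression. *Ann. Statist.* **25** 1661–1690.

[10] Fan, J., Lin, H. and Zhou, Y. (2006). Local partial-likelihood estimation for lifetime data. *Ann. Statist.* **34** 290–325.

[11] Gentleman, R. and Crowley, J. (1991). Local full likelihood estimation for the proportional hazards model. *Biometrics* **47** 1283–1296.

[12] Ghosal, S., Meng, X. and Li, Y. (2026). Beyond consistency: Inference for the relative risk functional in deep nonparametric Cox models. arXiv:2603.23835.

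[13] Holt, J. D. and Prentice, R. L. (1974). Survival analyses in twin studies and matched pair experiments. *Biometrika* **61** 17–30.

[14] Le Cam, L. (1986). *Asymptotic Methods in Statistical Decision Theory*. Springer, New York.

[15] Lin, H., Tan, M. T. and Li, Y. (2016). A semiparametrically efficient estimator of single-index varying coefficient Cox proportional hazards models. *Statist. Sinica* **26** 779–807.

[16] Low, M. G. (1992). Renormalization and white noise approximation for nonparametric functional estimation problems. *Ann. Statist.* **20** 545–554.

[17] Sacks, J. and Strawderman, W. (1982). Improvements on linear minimax estimates. In *Statistical Decision Theory and Related Topics III* **2** 287–304. Academic Press, New York.

[18] van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer, New York.

[19] Young, E. H. (2026). The augmented van Trees inequality. arXiv:2603.04686.
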